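\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{On the maximal tori of the retrograde planetary\\ three--body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of G.~Pinzari: maximal {\sc kam} tori fill almost all of a region of the planetary three--body problem where the orbits are nearly circular, nearly co--planar, and the outer one is retrograde. The only reduction we use is Jacobi's. The secular frequencies and the torsion are Taylor coefficients of one elementary function, and the torsion turns out not to vanish.
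\end{abstract}

\section{Introduction}

Since Arnold's memoir of 1963, Ref.~\cite{A}, the search for quasi--periodic planetary motions has had to face the same obstacle. Two uncoupled Keplerian ellipses carry two frequencies, while the three--body problem, once its symmetries are removed, has four degrees of freedom. The missing frequencies must come from the \emph{secular function}, the average of the perturbation over the Keplerian motions. Arnold's Fundamental Theorem yields maximal tori when this function has an elliptic equilibrium with a Birkhoff normal form of order four whose matrix of second order coefficients, the \emph{torsion}, is invertible. In a given configuration, the work lies in finding coordinates where these conditions can be checked, and in checking them.

In Ref.~\cite{P}, G.~Pinzari studied the \emph{outer retrograde configuration} ({\sc orc}). Here the orbits are nearly co--planar, the inner planet revolves in the sense of the total angular momentum, and the outer planet in the opposite sense. As a step towards the co--existence of maximal and whiskered tori, she proved the following result. Its quantitative form is Theorem~\ref{main} below.

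\begin{mainthm}
The eight--dimensional reduced phase space of the planetary three--body problem contains an open region of {\sc orc} configurations, on which the Hamiltonian is real--analytic, with the following property. For small planetary masses, invariant tori with four incommensurate frequencies cover all but a small fraction of its volume.
\end{mainthm}

The proof in Ref.~\cite{P} passes from Deprit's coordinates to regularized ones, with five degrees of freedom, and relates these by a complex substitution to the prograde coordinates of Ref.~\cite{CP11}. It then normalizes, removes the fifth degree of freedom, and normalizes again. The Birkhoff invariants are imported from Ref.~\cite{CP11}, where they are expressed through Laplace coefficients.

We replace all of this with two observations. First, although Jacobi's reduction of the nodes is singular at co--planar motions, the reduced \emph{Hamiltonian} is not. It depends on the two planes only through the cosine of their mutual inclination, a rational function of the angular momenta. The invariants can therefore be evaluated in the co--planar limit. Second, in that limit and to leading order in the ratio of the semi--axes, the secular function is \emph{already} in normal form through order four, except for one quartic term of zero mean. So the frequencies and the torsion are obtained by multiplying two short Taylor polynomials. Apart from Poincar\'e's planar coordinates, the only result we quote is the abstract {\sc kam} theorem which Ref.~\cite{P} also quotes.

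The quantitative theorem of Ref.~\cite{P} is stated in Birkhoff coordinates, which are built there from a non--resonance condition. For some of the admitted masses that condition fails along a curve (Remark~\ref{compare}). We prove the theorem, with the same condition on the masses and the same measure estimate, on every domain where the non--resonance holds uniformly. On domains crossing the curve we show that the relative measure of the tori still tends to one, but we claim no rate.

We end with the related literature, to which several ingredients are due. Jacobi's reduction followed by planar Poincar\'e coordinates is the setting of Laskar and Robutel, Refs.~\cite{LR,R}, who treated the prograde case with computer algebra. The closed form of the quadrupolar term is classical, Refs.~\cite{H,LZ}. It was used to construct tori in Refs.~\cite{JM,Z,PSY} and, recently, in Ref.~\cite{CPTY}. Asymptotics of the planetary normal form for well separated orbits are given in Ref.~\cite{P13}.

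Closest in method is Zhao, Ref.~\cite{Z}. He noticed that the reduced quadrupolar Hamiltonian continues analytically beyond the co--planar motions, and used this to check torsion in the lunar problem, with eccentricities bounded away from zero. We apply that idea at the circular retrograde equilibrium. Finally, the co--existence with whiskered tori, which we do not discuss, is the subject of Pinzari and Liu, Ref.~\cite{PL}. Their maximal tori rest on the normal form of Ref.~\cite{P}.

\section{Set Up}

Let the star have mass $m_0$ and the planets masses $\mu m_1$, $\mu m_2$. In heliocentric coordinates $y^{(j)},x^{(j)}\in\R^3$ the Hamiltonian is
\begin{equation}\label{helio}
H=\sum_{j=1}^2\Big(\frac{|y^{(j)}|^2}{2m_j}-\frac{m_0m_j}{|x^{(j)}|}\Big)+\mu f,\qquad
f=\frac{|y^{(1)}+y^{(2)}|^2}{2m_0}-\frac{m_1m_2}{|x^{(1)}-x^{(2)}|}\,.
\end{equation}
This is the function used in Ref.~\cite{P}. We have expanded the reduced masses, so that neither the Keplerian part nor $f$ depends on $\mu$. The total angular momentum $C=C^{(1)}+C^{(2)}$, where $C^{(j)}=x^{(j)}\times y^{(j)}$, is conserved. We fix $G>0$ and work on the invariant manifold $C=Ge_3$.

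\subsection{The reduction of the nodes}

If $C^{(1)}$ and $C^{(2)}$ are not parallel, the two orbital planes meet along the horizontal line spanned by $C\times C^{(1)}$. Let $n=(\cos\nu,\sin\nu,0)$ be the direction of this vector. Denoting by $R_k$ the rotations about the $k$-th axis, write
\[
x^{(j)}=R_3(\nu)R_1(i_j)(q^{(j)},0),\qquad y^{(j)}=R_3(\nu)R_1(i_j)(p^{(j)},0),
\]
with $p^{(j)},q^{(j)}\in\R^2$ and $G_j:=\det(q^{(j)},p^{(j)})=|C^{(j)}|$. The signed inclinations $i_j$ are determined by the triangle with sides $G,G_1,G_2$. Since $C^{(j)}\cdot n=0$,
\[
\sum_j y^{(j)}\cdot dx^{(j)}=\sum_j\Big(p^{(j)}\cdot dq^{(j)}+C^{(j)}\cdot(e_3\,d\nu+n\,di_j)\Big)=\sum_jp^{(j)}\cdot dq^{(j)}+G\,d\nu .
\]
As $G$ is constant and $H$ does not depend on $\nu$, the variables $(p,q)\in\R^8$ obey Hamilton's equations. The two planes enter $H$ only through
\begin{equation}\label{c}
x^{(1)}\cdot x^{(2)}=q^{(1)}_1q^{(2)}_1+c\,q^{(1)}_2q^{(2)}_2,\qquad
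c:=\cos(i_1-i_2)=\frac{G^2-G_1^2-G_2^2}{2G_1G_2},
\end{equation}
and through the same formula for $y^{(1)}\cdot y^{(2)}$. Points with $G_j>0$ and $|c|<1$ correspond to spatial motions, but the formulae remain analytic across $c=-1$.

\subsection{Poincar\'e coordinates and parameters}

Let $a_j$, $e_j$, $\ell_j$, $g_j$ be the semi--major axis, eccentricity, mean anomaly and argument of perihelion of the plane ellipse defined by $(p^{(j)},q^{(j)})$. Poincar\'e's coordinates are
\[
\La_j=m_j\sqrt{m_0a_j},\qquad \lambda_j=\ell_j+g_j,\qquad z_j=\eta_j+{\rm i}\xi_j=\sqrt{2(\La_j-G_j)}\,e^{-{\rm i}g_j}.
\]
It is classical (Refs.~\cite{A,F}) that they are canonical, with symplectic form $d\La\wedge d\lambda+d\eta\wedge d\xi$. Moreover, $q^{(j)}/a_j$ and $\La_jp^{(j)}$ are real--analytic functions of $\lambda_j\in\T$ and of $z_j/\sqrt{\La_j}$ near $0$. We regard $z$ as a point of $\R^4$. The reduced Hamiltonian is
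\begin{equation}\label{HG}
H_G=h(\La)+\mu f(\La,\lambda,z),\qquad h(\La)=-\sum_{j=1}^2\frac{m_j^3m_0^2}{2\La_j^2}\,.
\end{equation}

We shall use three functions of $\La$,
\begin{equation}\label{par}
t=\frac{\La_2}{\La_1},\qquad \alpha=\frac{a_1}{a_2}=\Big(\frac{m_2}{m_1t}\Big)^2,\qquad u=\frac{G^2-(\La_1-\La_2)^2}{2\La_1\La_2},
\end{equation}
and the rescaled variables $\zeta=z/\sqrt{\La_2}$, $r_j=|\zeta_j|^2/2$. Then $G_1=\La_1(1-tr_1)$ and $G_2=\La_2(1-r_2)$. Since $1+c=\big(G^2-(G_1-G_2)^2\big)/(2G_1G_2)$, we get
\begin{equation}\label{v}
1+c=\frac{u+(1-t)(r_1-r_2)-\frac t2(r_1-r_2)^2}{(1-tr_1)(1-r_2)}\,.
\end{equation}

Suppose that $\La$ varies in a compact set on which
\begin{equation}\label{orc}
\alpha<1,\qquad 0<u<1-t .
\end{equation}
At $z=0$ the orbits are circles of different radii and $c=u-1$, so that
\[
-1<c<0,\qquad C\cdot C^{(1)}=G_1(G_1+cG_2)>0,\qquad C\cdot C^{(2)}=G_2(G_2+cG_1)<0 .
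\]
These inequalities, and the absence of collisions, persist for small $z$. Hence, for small $z$, the function $H_G$ is real--analytic and describes spatial motions with a retrograde outer planet. When $u$ is small the planes nearly coincide, and the motions are {\sc orc}.

\section{Maximal tori in the retrograde problem}

\subsection{Analytical tools}

We write $f^{\rm av}$ for the average of $f$ over $\lambda\in\T^2$, and ${\rm O}_k$ for terms of order at least $k$ in $\zeta$.

\subsubsection{The secular function}

\begin{lemma}\label{secular}
There is a function $F(\zeta;\sqrt t,u,\alpha)$, independent of the masses and of $G$, such that
\begin{equation}\label{fav}
f^{\rm av}=f_0(\La)-\frac{3m_1m_2\alpha^2}{4a_2}\,F .
\end{equation}
It is even in $\zeta$ and real--analytic near the compact set $\{\zeta=0,\ 0\le\sqrt t\le1,\ u=\alpha=0\}$. For $\alpha=0$,
\begin{equation}\label{quad}
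F=\frac{1}{3(1-r_2)^3}\Big[\Big(1+\frac32e_1^2\Big)\Big(1-\frac32S\Big)+\frac{15}4\,S\,e_1^2\cos2g_1\Big],
\end{equation}
where $S=1-c^2$ and $e_1^2=2tr_1-t^2r_1^2$.
\end{lemma}

\begin{proof}
The averages of $|y^{(j)}|^2$ depend on $\La_j$ only, by conservation of the Keplerian energy and $\av{1/|x^{(j)}|}=1/a_j$. The average of $y^{(1)}\cdot y^{(2)}$ vanishes, because $p^{(j)}$ is proportional to $\partial_{\lambda_j}q^{(j)}$ and $c$ does not depend on $\lambda$. So the kinetic part of $f$ contributes only to $f_0$.

Put $X=q^{(1)}/a_1$, $Y=q^{(2)}/a_2$ and $w=(X_1,cX_2)$. By~\eqref{c},
\begin{align*}
\frac{a_2}{|x^{(1)}-x^{(2)}|}&=\big(|Y|^2-2\alpha\,w\cdot Y+\alpha^2|X|^2\big)^{-1/2}\\
&=\frac1{|Y|}+\alpha\,\frac{w\cdot Y}{|Y|^3}+\alpha^2\,\frac{3(w\cdot Y)^2-|X|^2|Y|^2}{2|Y|^5}+O(\alpha^3).
\end{align*}
Call $N$ the average of this function. The vector $X$ is analytic in $(\lambda_1,\sqrt t\,\zeta_1)$, the vector $Y$ is analytic in $(\lambda_2,\zeta_2)$, and $c$ is given by~\eqref{v}. Hence $N$ is analytic near the stated set. It is even in $\zeta$, since $(\lambda,\zeta)\to(\lambda+(\pi,\pi),-\zeta)$ changes the signs of $X$ and $Y$ and preserves $c$.

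We now use the Keplerian averages~\eqref{averages} of Appendix~\ref{app}, noting that $\sqrt{1-e_2^2}=1-r_2$ and $|w|^2=|X|^2-SX_2^2$. Averaging over $\lambda_2$ gives
\[
1+\alpha^2\,\frac{|X|^2-3SX_2^2}{4(1-r_2)^3}+O(\alpha^3).
\]
Thus $F:=\frac43(N-1)/\alpha^2$ is analytic and satisfies~\eqref{fav}. Averaging over $\lambda_1$ gives~\eqref{quad}.
\end{proof}

\subsubsection{Frequencies and torsion}

\begin{lemma}\label{taylor}
For $u=\alpha=0$,
\begin{equation}\label{exp}
F=\frac13+\omega^0\cdot r+\frac12\,r\cdot T^0r+5t(1-t)\,r_1(r_1-r_2)\cos2g_1+{\rm O}_6,
\end{equation}
where
\[
\omega^0=(2t-1,\ 2-t),\qquad
T^0=\begin{pmatrix}1-9t+8t^2&-5+12t-5t^2\\-5+12t-5t^2&13-9t+t^2\end{pmatrix}.
\]
Moreover, $\det T^0\le-4$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $A=tr_1+r_2$, $D=r_1-r_2$ and $v=1+c$, so that $S=2v-v^2$. By~\eqref{v} with $u=0$,
\[
v=(1-t)D+(1-t)DA-\tfrac t2D^2+{\rm O}_6 .
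\]
Hence the last term of~\eqref{quad} gives the term with $\cos2g_1$ in~\eqref{exp}. The rest of~\eqref{quad} is one third of the product of
\begin{align*}
\frac{1+\frac32e_1^2}{(1-r_2)^3}&=1+3A+6r_2^2+9tr_1r_2-\tfrac32t^2r_1^2+{\rm O}_6,\\
1-\tfrac32S&=1-3(1-t)D-3(1-t)DA+\tfrac32(1-t+t^2)D^2+{\rm O}_6 .
\end{align*}
Therefore $\omega^0\cdot r=A-(1-t)D$ and
\[
r\cdot T^0r=4r_2^2+6tr_1r_2-t^2r_1^2-8(1-t)DA+(1-t+t^2)D^2,
\]
which are the stated expressions. Finally, for $0\le t\le1$,
\[
-\det T^0=12+6t+8t^2-39t^3+17t^4=4+(1-t)(8+14t+22t^2-17t^3)\ge4 .\qedhere
\]
\end{proof}

\subsubsection{Birkhoff normal form}

Fix $0<\kappa<1/4$. For $0<\delta\le\kappa$ let
\begin{equation}\label{L}
J=\big(0,\tfrac12-\kappa\big)\cup\big(\tfrac12+\kappa,1-\kappa\big),\qquad
\cL=\big\{\La\in\R_+^2:\ t\in J,\ \ \alpha<\delta,\ \ 0<u<\delta\big\}.
\end{equation}
Conditions~\eqref{orc} hold on $\cL$. Since $\La_1=G\big((1-t)^2+2tu\big)^{-1/2}$, the pair $(t,u)$ is a system of coordinates on $\cL$. In particular, $\cL$ contains a point with any given $t\in J$ and $u\in(0,\delta)$, provided $m_2<m_1t\sqrt\delta$.

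The maps below are defined for small $z$, uniformly for $\La$ in compact sets.

\begin{proposition}\label{BNF}
There is $\delta>0$, depending only on $\kappa$, for which the following holds. There are a null set $\cZ$, closed in $\cL$, and real--analytic canonical maps
\begin{align*}
\phi_2&:(\La,\lambda,z)\mapsto\big(\La,\ \lambda+\psi_2(\La,z),\ U(\La)z\big),&&\La\in\cL,\\
\phi_4&:(\La,\lambda,z)\mapsto\big(\La,\ \lambda+\psi_4(\La,z),\ z+O(|z|^3)\big),&&\La\in\cL\setminus\cZ,
\end{align*}
such that, with $\tau_j=|z_j|^2/2$,
\begin{equation}\label{nf}
(f\circ\phi_2\circ\phi_4)^{\rm av}=P_0(\La)+\Omega(\La)\cdot\tau+\tfrac12\,\tau\cdot\beta(\La)\tau+O(|z|^6),\qquad\det\beta(\La)\ne0 .
\end{equation}
The set $\cZ$ consists of at most two analytic curves, on which $t=\frac15+O(\delta)$ and $t=\frac57+O(\delta)$ respectively.
\end{proposition}

\begin{proof}
For a polynomial $W(\zeta)$, let $[W]$ be its average over $(g_1,g_2)$, and let $e^W$ be the time--one map of its Hamiltonian flow. The operator $W\mapsto\{\omega\cdot r,W\}$ multiplies the monomial $\zeta^a\bar\zeta^b$ by $\pm{\rm i}\,k\cdot\omega$, where $k=a-b$. The average $[W]$ consists of the monomials with $k=0$. In degree two or four, a non--zero $k$ is a multiple of one of the following vectors, and in degree two only the first four occur:
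\[
\begin{array}{c|cccccc|cc}
k&(1,0)&(0,1)&(1,1)&(1,-1)&(1,3)&(1,-3)&(3,1)&(3,-1)\\\hline
k\cdot\omega^0&2t-1&2-t&1+t&3t-3&5-t&5t-7&5t-1&7t-5
\end{array}
\]
The first six entries do not vanish on $\overline J$.

\emph{Quadratic terms.} Let $F_2$ be the quadratic part of $F$. We solve
\[
F_2\circ e^{W_2}-\omega\cdot r=0
\]
for $\omega\in\R^2$ and a real quadratic form $W_2$ with $[W_2]=0$. For $u=\alpha=0$, Lemma~\ref{taylor} gives the solution $(\omega^0,0)$. The differential of the left hand side at this solution is $(\omega',W')\mapsto\{\omega^0\cdot r,W'\}-\omega'\cdot r$. By the table, it is an isomorphism onto the space of quadratic forms for every $t\in\overline J$. The implicit function theorem, with its uniqueness statement, gives an analytic solution on a neighbourhood of the compact set $\{t\in\overline J,\ u=\alpha=0\}$ in the space of $(\sqrt t,u,\alpha)$.

Since $F$ is even,
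\[
F\circ e^{W_2}=F|_{\zeta=0}+\omega\cdot r+F_4+{\rm O}_6
\]
with $F_4$ quartic. Define the symmetric matrix $T$ by $[F_4]=\frac12r\cdot Tr$. It is analytic in the parameters. For $u=\alpha=0$ it equals $T^0$, because the term with $\cos2g_1$ in~\eqref{exp} has zero average. So, if $\delta$ is small, then on $\cL$ we have $\det T\le-3$, and $k\cdot\omega\neq0$ for the first six vectors of the table.

\emph{Resonances.} Let $\cZ=\{\La\in\cL:\ 3\omega_1=\pm\omega_2\}$. By the table, $t$ is $O(\delta)$--close to $1/5$ or to $5/7$ on $\cZ$. Along a line $u={\rm const}$ we have $d\alpha/dt=-2\alpha/t$, which is $O(\delta)$ near these two values. The derivatives of $3\omega_1\pm\omega_2$ along such a line are therefore $5+O(\delta)$ and $7+O(\delta)$ there. For small $\delta$, this shows that $\cZ$ is made of at most two analytic graphs over $u$, and so has measure zero.

\emph{Quartic terms.} Outside $\cZ$ we solve $\{\omega\cdot r,W_4\}=[F_4]-F_4$, $[W_4]=0$, monomial by monomial. The quartic polynomial $W_4$ is real and analytic in $\La$. We have $e^{W_4}(\zeta)=\zeta+{\rm O}_3$ and
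\[
F\circ e^{W_2}\circ e^{W_4}=F|_{\zeta=0}+\omega\cdot r+\tfrac12r\cdot Tr+{\rm O}_6 .
\]

\emph{Extension to phase space.} For $m=2,4$, let $\phi_m$ be the time--one map of the Hamiltonian $\La_2W_m(z/\sqrt{\La_2};\La)$ in the variables $(\La,\lambda,z)$. This Hamiltonian does not depend on $\lambda$. Hence $\phi_m$ fixes $\La$, acts on $\zeta$ as $e^{W_m}$, and translates $\lambda$ by a function of $(\La,z)$. In particular it commutes with averaging over $\lambda$. By~\eqref{fav} and $\tau=\La_2r$, we obtain~\eqref{nf} with
\[
\Omega=-\frac{3m_1m_2\alpha^2}{4a_2\La_2}\,\omega,\qquad\beta=-\frac{3m_1m_2\alpha^2}{4a_2\La_2^2}\,T.\qedhere
\]
\end{proof}

\subsection{Existence of the tori}

We call a bounded, connected open set with piecewise smooth boundary a \emph{regular domain}. We write $B_\eps$ for the ball $|z|<\eps$. We use Arnold's Fundamental Theorem in the sharpened form due to Chierchia and Pinzari.

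\begin{theorem}[Refs.~\cite{A,CP10}; see also {\cite[Theorem 1.1]{PL}} with $s=2$]\label{KAM}
Let $V\subset\R^{n_1}$ be a regular domain, let $z=(z_1,\dots,z_{n_2})\in(\R^2)^{n_2}$, and put $\tau_j=|z_j|^2/2$. Let $h(I)+\mu P(I,\varphi,z)$ be real--analytic near the closure of $V\times\T^{n_1}\times B_{\eps_0}$, endowed with the standard symplectic form. Suppose that
\begin{itemize}
\item[\rm(A$_1$)] $\partial h$ is a diffeomorphism of a neighbourhood of $\overline V$ onto its image;
\item[\rm(A$_2$)] the $\varphi$--average of $P$ is $P_0(I)+\Omega(I)\cdot\tau+\frac12\tau\cdot\beta(I)\tau+O(|z|^5)$;
\item[\rm(A$_3$)] $\det\beta\ne0$ on $\overline V$.
\end{itemize}
Then there are $\eps_*,C_*,c_*>0$ such that, whenever
\begin{equation}\label{epsmu}
0<\eps<\eps_*,\qquad0<\mu<\frac{\eps^6}{(\log\eps^{-1})^{c_*}},
\end{equation}
a fraction larger than $1-C_*\sqrt\eps$ of the volume of $V\times\T^{n_1}\times B_\eps$ is covered by invariant Lagrangian tori contained in that set. On each of them the flow is analytically conjugate to a linear Diophantine flow on $\T^{n_1+n_2}$.
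\end{theorem}

We can now state the Theorem of the Introduction precisely. Let $m_0,m_1,m_2,G>0$ and $\kappa$ be given, and let $\delta$, $\cL$, $\cZ$, $\phi_2$, $\phi_4$ be as in Proposition~\ref{BNF}.

\begin{theorem}\label{main}
Let $V$ be a finite union of disjoint regular domains, with $\overline V\subset\cL$, and let
\[
\cM_\eps=\phi_2(V\times\T^2\times B_\eps).
\]
For small $\eps$, this open set lies in the holomorphy domain of $H_G$ and consists of {\sc orc} configurations.
\begin{itemize}
\item[\rm(i)] Suppose $\overline V\cap\cZ=\emptyset$. There are $\eps_*,C_*,c_*>0$ such that, under~\eqref{epsmu}, $\cM_\eps$ contains a union $\cK$ of $H_G$--invariant, four--dimensional, real--analytic Lagrangian tori with
\begin{equation}\label{est}
\meas\cK>(1-C_*\sqrt\eps)\meas\cM_\eps .
\end{equation}
The motion on each torus is analytically conjugate to a linear Diophantine flow. The same holds with $\cM_\eps$ replaced by $\phi_2\circ\phi_4(V\times\T^2\times B_\eps)$, the corresponding region in Birkhoff coordinates.
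\item[\rm(ii)] Whether or not $\overline V$ meets $\cZ$, for each $\sigma>0$ there are $\eps_*,c_*>0$ such that, under~\eqref{epsmu}, $\cM_\eps$ contains such a set $\cK$ with $\meas\cK>(1-\sigma)\meas\cM_\eps$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion was shown after~\eqref{orc}.

(i) We apply Theorem~\ref{KAM} to
\[
H_G\circ\phi_2\circ\phi_4=h(\La)+\mu\,f\circ\phi_2\circ\phi_4
\]
on each component of $V$. Condition (A$_1$) holds because $\partial_{\La_j}h=m_j^3m_0^2\La_j^{-3}$. Conditions (A$_2$) and (A$_3$) are~\eqref{nf}. Since canonical maps preserve volume, this proves the statement in Birkhoff coordinates.

For small $\eps$, the map $\phi_4$ sends $V\times\T^2\times B_{\eps-\eps^2}$ into $V\times\T^2\times B_\eps$, and the ratio of these two volumes is $(1-\eps)^4$. We use the statement just proved with $\eps-\eps^2$ in place of $\eps$. This gives~\eqref{est}, after decreasing $\eps_*$ and increasing $C_*$ and $c_*$.

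(ii) The set $V\setminus\cZ$ is open and has full measure in $V$. Choose finitely many disjoint open rectangles, with closures in $V\setminus\cZ$, which cover more than $1-\sigma/2$ of the area of $V$. Apply (i) to their union, and take $\eps_*$ so small that $C_*\sqrt{\eps_*}<\sigma/2$.
\end{proof}

\begin{remark}\label{compare}
We compare Theorem~\ref{main} with Theorem III.2 of Ref.~\cite{P}.
\begin{itemize}
\item[$\star$] The domain of the actions in Ref.~\cite{P} is
\[
\La_-<\La_2<\La_+,\qquad\alpha_-<\alpha<\alpha_+,\qquad4\dot\eps_1<\varrho<\dot\eps_2,
\]
with $\alpha_+$ and $\dot\eps_2$ small and $m_2<m_1\sqrt{\alpha_-}/(2\chi)$ for some $\chi>1$. Here $\varrho^2=2(G-\La_1+\La_2)$. (The opposite sign is printed there; the triangle inequality requires this one.) By~\eqref{par}, $t<1/(2\chi)<1/2$. Also, $u=\varrho^2(G+\La_1-\La_2)/(4\La_1\La_2)$ is positive, and small with $\dot\eps_2$. So this domain is an admissible $V$, with $\kappa$ and $\delta$ depending only on $\chi$. Theorem~\ref{main} covers $1/2<t<1$ as well.

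\item[$\star$] Part (i) is the estimate of Ref.~\cite{P}. The coordinates in which that estimate is stated are built from the non--resonance asserted in Proposition III.3 there, which excludes $3\omega_1+\omega_2=0$. For $\chi>5/2$ and small $\delta$, the whole domain does avoid $\cZ$. For smaller $\chi$ it may cross the curve $t\approx1/5$, and then the asserted non--resonance fails. This can also be seen from the leading frequencies displayed in Ref.~\cite{P}, which agree with $\omega^0$. In that case (i) applies away from the curve, and (ii) on the whole domain.

\item[$\star$] The torsion determinant printed in Ref.~\cite{P} differs from ours, and changes sign. The cause is the $(1,3)$ entry of the prograde torsion matrix, printed as $3t^2-\frac94t$, for which the expansions preceding it give $3t^2+\frac94t$. With this correction the formulae of Ref.~\cite{P} return our $T^0$. This is an independent check of Lemma~\ref{taylor}.
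\end{itemize}
\end{remark}

\begin{remark}
The planar problem with opposite revolutions is~\eqref{HG} with $c\equiv-1$. Then $S=0$ in~\eqref{quad}, so that $\omega^0=(t,1)$ and $r\cdot T^0r=4r_2^2+6tr_1r_2-t^2r_1^2$, with $\det T^0=-13t^2$. The same proof gives Theorem~\ref{main} for the planar problem, with $J=(\kappa,1-\kappa)$, no condition on $u$, and $\cZ$ a ray close to $t=1/3$.
\end{remark}

\appendix
\section{Keplerian averages}\label{app}

Let $q\in\R^2$ describe a Keplerian ellipse with semi--major axis $1$, eccentricity $e$ and argument of perihelion $g$. Put $b=\sqrt{1-e^2}$, and let $\av{\cdot}$ denote the average over the mean anomaly $\ell$. Then
\begin{equation}\label{averages}
\begin{gathered}
\Big\langle\frac1{|q|}\Big\rangle=1,\qquad
\Big\langle\frac q{|q|^3}\Big\rangle=0,\qquad
\Big\langle\frac{q_iq_j}{|q|^5}\Big\rangle=\frac{\delta_{ij}}{2b^3},\qquad
\Big\langle\frac1{|q|^3}\Big\rangle=\frac1{b^3},\\
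\av{|q|^2}=1+\frac32e^2,\qquad
\av{q_2^2}=\frac12\Big(1+\frac32e^2\Big)-\frac54e^2\cos2g .
\end{gathered}
\end{equation}

Let $E$ be the eccentric anomaly. The first formula follows from $d\ell=|q|\,dE=(1-e\cos E)\,dE$, and the second from $q/|q|^3=-d^2q/d\ell^2$.

If $\theta$ is the polar angle of $q$, then $d\ell=|q|^2d\theta/b$ and $b^2/|q|=1+e\cos(\theta-g)$, so that
\[
\frac{d\ell}{|q|^3}=\frac{1+e\cos(\theta-g)}{b^3}\,d\theta .
\]
The function $q_iq_j/|q|^2$ contains only even harmonics of $\theta$, and its mean over $\theta$ is $\delta_{ij}/2$. This gives the third formula, and its trace is the fourth.

Finally, $q$ is the rotation by the angle $g$ of the vector $(\cos E-e,\ b\sin E)$. With the weight $1-e\cos E$, the squares of the two components of this vector have averages $\frac12+2e^2$ and $\frac12(1-e^2)$, and their product has average zero. The last two formulae follow.

\end{document}
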